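\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}[1]{\lVert\underline{\delta}(#1)\rVert_2^2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Dyson models: a short proof]
{Concentration and principal eigenfunctions for Dyson models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Makhmudov's theorem on Gaussian concentration and
principal eigenfunctions for ferromagnetic Dyson models above the critical
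temperature. It rests on the classical correlation inequalities and the
finiteness of the susceptibility, and needs no log-Sobolev inequality. It also
gives a concentration constant that is optimal up to a factor of two, and an
integrable eigenfunction under the weaker hypothesis conjectured by Makhmudov.
\end{abstract}

\maketitle

\section{Introduction}

Dyson models are ferromagnetic Ising chains with long-range couplings. Fix
numbers $J(k)\geq0$, $k\in\N=\{1,2,\dots\}$, with $\sum_kJ(k)<\infty$. The
\textit{Dyson interaction} $\Phi$ on $X:=\{\pm1\}^\Z$ consists of the pair terms
\begin{equation}\label{eq:interaction}
\Phi_{\{i,j\}}(\sigma):=-J(|i-j|)\sigma_i\sigma_j,\qquad i\neq j.
\end{equation}
Given an inverse temperature $\beta\geq0$, a finite volume $\Lambda\Subset\Z$ and
a field $h\in\R^\Lambda$, let $\av{\cdot}_{\Lambda,h}$ be the expectation for the
probability measure on $\{\pm1\}^\Lambda$ proportional to
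\begin{equation}\label{eq:weight}
\exp\Big(\beta\sum_{\{i,j\}\subset\Lambda}J(|i-j|)\sigma_i\sigma_j
+\sum_{i\in\Lambda}h_i\sigma_i\Big),
\end{equation}
and put $\av{\cdot}_\Lambda:=\av{\cdot}_{\Lambda,0}$. A probability measure on
$\{\pm1\}^V$, where $V\subset\Z$, is a \textit{Gibbs measure on $V$} for
$\beta\Phi$ if, for each $\Lambda\Subset V$, the conditional law of
$\sigma_\Lambda$ given the other spins is $\av{\cdot}_{\Lambda,h}$ with
$h_i=\beta\sum_{j\in V\setminus\Lambda}J(|i-j|)\sigma_j$. Such measures always
exist. Let $\beta_c(\Phi)$ be the supremum of those $\beta$ for which there is
only one on $\Z$. For $J(k)=k^{-\alpha}$ with $1<\alpha\leq2$, this threshold is
positive and finite \cite{Dyson,FS}.

On the half-line $\Z_+=\{0,1,\dots\}$ the model is also described by a potential
and its \textit{transfer operator},
\[
\phi(x):=\sum_{k=1}^\infty J(k)x_0x_k,\qquad
\La_{\beta\phi}f(x):=\sum_{a=\pm1}e^{\beta\phi(ax)}f(ax),\qquad
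x\in X_+:=\{\pm1\}^{\Z_+}.
\]
Let $\lambda$ be the spectral radius of $\La_{\beta\phi}$ on $C(X_+)$. The
\textit{eigenprobabilities} of $\La_{\beta\phi}^*$ all have eigenvalue $\lambda$,
and they are the Gibbs measures on $\Z_+$ \cite{Walters,CLS}. A
\textit{principal eigenfunction} is a non-zero solution of
$\La_{\beta\phi}f=\lambda f$. Its existence is not covered by the classical
theory when the variations of $\phi$ are not summable.

For a function $F$ of the spins, let $\delta_iF$ be the supremum of the changes
in $F$ caused by flipping the spin at $i$, and let
$\osc{F}:=\sum_i(\delta_iF)^2$. A measure $\tau$ satisfies the
\textit{Gaussian Concentration Bound} (GCB) with constant $D$ if
\begin{equation}\label{eq:GCB}
\int e^{F-\tau(F)}\,d\tau\leq e^{D\osc{F}}\qquad\text{for all continuous }F.
\end{equation}
By Markov's inequality, this gives
$\tau(F-\tau(F)\geq t)\leq\exp\big(-t^2/(4D\osc{F})\big)$ for $t>0$.

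Two conditions on the couplings will appear:
\[
\text{(H1)}\quad\sum_{i=1}^\infty\sum_{k=i}^\infty J(k)^2<\infty,
\qquad\qquad
\text{(H2)}\quad\sum_{i=1}^\infty\Big(\sum_{k=i}^\infty J(k)\Big)^2<\infty.
\]
For $J(k)=k^{-\alpha}$ they mean $\alpha>1$ and $\alpha>\frac32$, respectively.
Johansson, \"Oberg and Pollicott \cite{JOP} obtained a continuous eigenfunction
under (H2) for all $\beta<\beta_c(\Phi)$. They used the random cluster
representation and exponential tails of the cluster size. Van Enter,
Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} obtained integrable and
continuous eigenfunctions in the Dobrushin uniqueness region. Their method joins
two half-lines one bond at a time, through a sequence of intermediate
interactions. Makhmudov carried this method up to the critical point.

\begin{thm}[{\cite[Theorem A]{M}}]\label{thm:known}
Let $0\leq\beta<\beta_c(\Phi)$.
\begin{itemize}
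\item[(i)] Under {\rm(H1)}, the unique Gibbs measure $\mu$ on $\Z$ and the unique
eigenprobability $\nu$ satisfy the GCB.
\item[(ii)] If $J(k)=O(k^{-1})$, there is a non-negative principal eigenfunction
in $L^1(\nu)$.
\item[(iii)] Under {\rm(H2)}, there is a positive continuous principal
eigenfunction.
\end{itemize}
\end{thm}

In \cite{M}, all three parts go through the log-Sobolev inequality of
Bauerschmidt and Dagallier \cite{BD} and the Herbst argument. That inequality
relies in turn on the correlation inequality of Ding, Song and Sun \cite{DSS}.
For the nearest-neighbour Ising model on $\Z^d$, Chazottes, Gallo and Takahashi
\cite{CGT} have since derived the GCB for all $\beta<\beta_c$ from finitary
codings.

The aim of this paper is to prove Theorem \ref{thm:known} without any of these
tools. We obtain the following stronger statement, in which $\chi$ is the
susceptibility, defined in \eqref{eq:chi}.

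\begin{mainthm}\label{thm:main}
Let $\Phi$ be given by \eqref{eq:interaction}, with $J\geq0$ summable, and let
$0\leq\beta<\beta_c(\Phi)$.
\begin{itemize}
\item[(i)] The Gibbs measure $\mu$ on $\Z$ and the eigenprobability $\nu$ of
$\La_{\beta\phi}^*$ are unique. Both satisfy the GCB with constant $\chi/4$.
\item[(ii)] Under {\rm(H1)}, $\La_{\beta\phi}$ has a principal eigenfunction in
$L^1(\nu)$ that is bounded below by a positive constant.
\item[(iii)] Under {\rm(H2)}, $\La_{\beta\phi}$ has a positive continuous
principal eigenfunction.
\end{itemize}
\end{mainthm}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Theorem \ref{thm:main} contains Theorem \ref{thm:known}. Indeed, the
sum in (H1) equals $\sum_kkJ(k)^2\leq\sup_k(kJ(k))\sum_kJ(k)$, so
$J(k)=O(k^{-1})$ implies (H1). That (H1) suffices in part (ii) was conjectured in
the remark following Theorem A of \cite{M}.
\item[(2)] The concentration constant in \cite{M} is exponential in $\beta\chi$.
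Ours is optimal for $\mu$ up to a factor of two. To see this, take
$F=s(\sigma_1+\dots+\sigma_n)$ in \eqref{eq:GCB} and let $s\to0$ and then
$n\to\infty$, which gives $D\geq\chi/8$.
\item[(3)] Apart from textbook results, we use only the fact that $\chi<\infty$
for $\beta<\beta_c(\Phi)$, which goes back to Aizenman, Barsky and Fern\'andez
\cite{ABF}. It is also an input in \cite{M}, and by (2) it is a necessary
condition for the GCB.
\end{itemize}
\end{remark}

In Section \ref{sec:linear} we bound the Laplace transform of \emph{linear}
functions of the spins. For non-negative coefficients, a Gaussian bound of this
kind is due to Newman \cite{N75}, and its derivation from the GHS inequality is
standard. The uniqueness argument in that section follows Lebowitz and
Martin-L\"of \cite{LML}.

Section \ref{sec:comparison} contains the step that replaces the log-Sobolev
inequality: the FKG inequality alone bounds the Laplace transform of an arbitrary
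function by those of two linear functions. Dominating a function by a linear one
is a device that Lebowitz \cite{L72} and Newman \cite{N80} used to estimate
covariances. We do not know an earlier statement of Proposition
\ref{prop:comparison}.

In Section \ref{sec:proof} we prove Theorem \ref{thm:main}. The eigenfunctions
are limits of averages of $\lambda^{-n}\La_{\beta\phi}^n1$, as in the classical
theory. The function $\La_{\beta\phi}^n1$ is itself the Laplace transform of a
linear function, so Section \ref{sec:linear} applies to it directly. This
representation is a finite-volume form of the involution kernel, which Cioletti
and Lopes \cite{CL} studied for Dyson potentials. A related exponential moment
appears in \cite[Theorem 1]{JOP}. The idea of obtaining uniform integrability
from an entropy bound is taken from \cite{EFMV,M}.

\section{Correlation inequalities and uniqueness}\label{sec:linear}

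From now on $\beta\in[0,\beta_c(\Phi))$ is fixed. Let $\mu^+_\beta$ be the
translation-invariant Gibbs measure on $\Z$ obtained from plus boundary
conditions, and set
\begin{equation}\label{eq:chi}
G(k):=\mu^+_\beta(\sigma_0\sigma_k)=G(-k),\qquad\chi:=\sum_{k\in\Z}G(k).
\end{equation}
Monotonicity refers to the coordinatewise order and is meant in the weak sense.
We use four known facts.
\begin{itemize}
\item[(F1)] \textit{FKG inequality} \cite{FKG}. For every field $h$, two
increasing functions have non-negative covariance under $\av{\cdot}_{\Lambda,h}$.
Hence so do two decreasing functions, while an increasing and a decreasing
function have non-positive covariance. It also follows that
$\av{F}_{\Lambda,h}$ is increasing in $h$ when $F$ is increasing.
\item[(F2)] \textit{Griffiths inequalities} \cite[Chapter 3]{FV}. One has
$0\leq\av{\sigma_i\sigma_j}_\Lambda\leq G(i-j)$ for $i,j\in\Lambda$, and
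$\mu^+_\beta(\sigma_0)$ is increasing in $\beta$.
\item[(F3)] \textit{GHS inequality} \cite{GHS}. If $h\geq0$, then
$\partial_{h_j}\partial_{h_k}\av{\sigma_i}_{\Lambda,h}\leq0$ for all
$i,j,k\in\Lambda$.
\item[(F4)] \textit{Finite susceptibility} \cite{ABF}, \cite[Theorem 2.1]{DCT}.
If $\beta<\inf\{\beta':\mu^+_{\beta'}(\sigma_0)>0\}$, then $\chi<\infty$.
\end{itemize}
Our $\beta$ satisfies the hypothesis of (F4). Indeed, uniqueness holds at some
$\beta'>\beta$, so $\mu^+_{\beta'}(\sigma_0)=0$ by spin-flip symmetry, and (F2)
applies.

For $\Lambda\Subset\Z$ and $h\in\R^\Lambda$, put
\[
p_\Lambda(h):=\log\big\langle e^{\sum_{i\in\Lambda}h_i\sigma_i}\big\rangle_\Lambda .
\]

\begin{lem}\label{lem:linear}
For all $\Lambda\Subset\Z$, $h\in\R^\Lambda$ and $i\in\Lambda$,
\begin{equation}\label{eq:magn}
|\av{\sigma_i}_{\Lambda,h}|\leq\sum_{j\in\Lambda}G(i-j)|h_j|.
\end{equation}
Consequently,
\begin{equation}\label{eq:gauss}
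\lVert\nabla p_\Lambda(h)\rVert_2\leq\chi\lVert h\rVert_2
\qquad\text{and}\qquad
0\leq p_\Lambda(h)\leq\frac\chi2\lVert h\rVert_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $|h|=(|h_j|)_{j\in\Lambda}$. By (F1) and spin-flip symmetry,
$|\av{\sigma_i}_{\Lambda,h}|\leq\av{\sigma_i}_{\Lambda,|h|}$. By (F3), the
function $t\mapsto\av{\sigma_i}_{\Lambda,t|h|}$ is concave on $[0,\infty)$. At
$t=0$ it vanishes and has slope $\sum_j\av{\sigma_i\sigma_j}_\Lambda|h_j|$. Its
value at $t=1$ is at most this slope, so \eqref{eq:magn} follows from (F2).

Since $\partial_{h_i}p_\Lambda(h)=\av{\sigma_i}_{\Lambda,h}$, Young's convolution
inequality turns \eqref{eq:magn} into the gradient bound. Integrating along the
segment from $0$ to $h$ gives the upper bound on $p_\Lambda$. The lower bound is
Jensen's inequality.
\end{proof}

To a local function $F$ we attach the linear function
\[
M_F:=\frac12\sum_i(\delta_iF)\,\sigma_i .
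\]
Raising $\sigma_i$ from $-1$ to $+1$ adds $\delta_iF$ to $M_F$ and changes $F$ by
at most $\delta_iF$. Therefore
\begin{equation}\label{eq:monotone}
M_F+F\quad\text{and}\quad M_F-F\quad\text{are both increasing.}
\end{equation}

\begin{prop}\label{prop:unique}
Let $\tau$ be a Gibbs measure on $V\subset\Z$, and let $\Lambda_n:=V\cap[-n,n]$.
Then $\av{F}_{\Lambda_n}\to\tau(F)$ for every local function $F$ on
$\{\pm1\}^V$. In particular, $\tau$ is unique, and
$\tau(\sigma_i\sigma_j)\leq G(i-j)$ for $i,j\in V$.
\end{prop}

\begin{proof}
Since $F=(M_F+F)-M_F$, we may assume that $F$ is increasing. Let $n$ be so large
that $F$ depends only on the spins in $\Lambda_n$, and put
$a_j=a_j^{(n)}:=\beta\sum_{|k|>n}J(|j-k|)$ for $|j|\leq n$. The number $\tau(F)$
is an average of $\av{F}_{\Lambda_n,h}$ over fields with $-a\leq h\leq a$. By
(F1), both $\tau(F)$ and $\av{F}_{\Lambda_n}$ lie between
$\av{F}_{\Lambda_n,-a}$ and $\av{F}_{\Lambda_n,a}$. Applying (F1) to $M_F-F$ and
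then using \eqref{eq:magn}, we get
\begin{equation}\label{eq:boundary}
|\tau(F)-\av{F}_{\Lambda_n}|
\leq\av{M_F}_{\Lambda_n,a}-\av{M_F}_{\Lambda_n,-a}
\leq\sum_i\delta_iF\sum_{|j|\leq n}G(i-j)\,a_j^{(n)} .
\end{equation}
The numbers $a_j^{(n)}$ are bounded by $2\beta\sum_kJ(k)$ and tend to $0$ for
each fixed $j$. As $G$ is summable, the right-hand side tends to $0$ by dominated
convergence. The last assertion follows from (F2).
\end{proof}

\section{Concentration from the FKG inequality}\label{sec:comparison}

\begin{prop}\label{prop:comparison}
Let $\av{\cdot}$ be the expectation for a probability measure on
$\{\pm1\}^\Lambda$, with $\Lambda$ finite, under which any two increasing
functions have non-negative covariance. Then every $F:\{\pm1\}^\Lambda\to\R$
satisfies
\[
\av{e^{F-\av{F}}}\leq\av{e^{M_F}}\,\av{e^{-M_F}} .
\]
\end{prop}

\begin{proof}
We may assume that $\av{F}=0$. By \eqref{eq:monotone}, the functions
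$U:=\frac12(M_F+F)$ and $W:=\frac12(M_F-F)$ are increasing. They satisfy $U-W=F$
and $U+W=M_F$. Jensen's inequality gives
$\av{e^W}\av{e^{-U}}\geq e^{-\av{F}}=1$. Hence
\[
\av{e^{U-W}}
\leq\av{e^U}\av{e^{-W}}
\leq\av{e^U}\av{e^W}\cdot\av{e^{-U}}\av{e^{-W}}
\leq\av{e^{U+W}}\,\av{e^{-U-W}} .
\]
The first inequality holds because $e^U$ is increasing and $e^{-W}$ is
decreasing. The last holds because $e^U,e^W$ are both increasing and
$e^{-U},e^{-W}$ are both decreasing.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The first part}
Uniqueness of $\mu$ and $\nu$ is Proposition \ref{prop:unique} with $V=\Z$ and
$V=\Z_+$. Let $\tau$ be either measure and let $F$ be local. For large $n$,
Proposition \ref{prop:comparison} and \eqref{eq:gauss}, applied with
$h_i=\pm\frac12\delta_iF$, give
\[
\big\langle e^{F-\av{F}_{\Lambda_n}}\big\rangle_{\Lambda_n}
\leq\exp\Big(\frac\chi4\osc{F}\Big).
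\]
Letting $n\to\infty$ and using Proposition \ref{prop:unique}, we obtain
\eqref{eq:GCB} with $D=\chi/4$ for local $F$. If $F$ is only continuous, freeze
the spins outside $[-m,m]$ at $+1$. The resulting local functions converge
uniformly to $F$ as $m\to\infty$, and none of their oscillations $\delta_i$
exceeds that of $F$. So \eqref{eq:GCB} holds for $F$ as well.\qed

\subsection{The second part}
Put $P:=\lambda^{-1}\La_{\beta\phi}$ and $f_n:=P^n1$, and let $S$ be the left
shift on $X_+$. Since $P$ is positive and $P^*\nu=\nu$, the operator $P$ is a
contraction of $L^1(\nu)$, and $\int f_n\,d\nu=1$. The identity
$P^n(F\circ S^n)=Ff_n$ shows that
\begin{equation}\label{eq:shift}
\int Ff_n\,d\nu=\int F\circ S^n\,d\nu,\qquad F\in C(X_+).
\end{equation}

The value $\La_{\beta\phi}^n1(x)$ is a sum over the words
$\sigma_n\cdots\sigma_1$ placed in front of $x$. The letter $\sigma_k$ is at
distance $k+j$ from $x_j$. So the weight of a word is \eqref{eq:weight}, with
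$\Lambda=\{1,\dots,n\}$ and with the field
\[
b_k(x):=\beta\sum_{j=0}^\infty J(k+j)x_j,\qquad1\leq k\leq n .
\]
Thus $\La_{\beta\phi}^n1$ is a constant multiple of $e^{u_n}$, where
$u_n:=p_{\{1,\dots,n\}}(b_1,\dots,b_n)$. With $c_n:=\log\int e^{u_n}d\nu$, the
normalisation of $f_n$ and \eqref{eq:gauss} give
\begin{equation}\label{eq:fn}
f_n=e^{u_n-c_n},\qquad
0\leq u_n\leq\frac\chi2\sum_{k=1}^nb_k^2,\qquad c_n\geq0 .
\end{equation}

Now assume (H1). By \eqref{eq:shift}, the bound
$\nu(x_{n+j}x_{n+l})\leq G(j-l)$ of Proposition \ref{prop:unique}, and Young's
inequality,
\[
\int b_k^2f_n\,d\nu
\leq\beta^2\sum_{j,l\geq0}J(k+j)\,G(j-l)\,J(k+l)
\leq\beta^2\chi\sum_{j\geq k}J(j)^2 .
\]
Summing over $k$ and using \eqref{eq:fn}, we find
\[
c_n+\int f_n\log f_n\,d\nu=\int u_nf_n\,d\nu
\leq K:=\frac{\beta^2\chi^2}{2}\sum_{k=1}^\infty\sum_{j=k}^\infty J(j)^2<\infty .
\]
Both terms on the left are non-negative, the second by Jensen's inequality. Hence
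$\int f_n\log f_n\,d\nu\leq K$ and $f_n\geq e^{-c_n}\geq e^{-K}$ for every $n$.

By de la Vall\'ee Poussin's criterion, the functions $f_n$ are uniformly
integrable. Therefore so are their averages
$\bar f_N:=\frac1N\sum_{n=1}^Nf_n$, which satisfy
\begin{equation}\label{eq:cesaro}
P\bar f_N-\bar f_N=\frac{f_{N+1}-f_1}{N}.
\end{equation}
By the Dunford--Pettis theorem, a subsequence of $(\bar f_N)$ converges weakly in
$L^1(\nu)$ to some $f\geq e^{-K}$. The right-hand side of \eqref{eq:cesaro} has
$L^1(\nu)$-norm at most $2/N$, and the bounded operator $P$ is weakly continuous.
Thus $Pf=f$.\qed

\subsection{The third part}
Put $r_k:=\beta\sum_{j\geq k}J(j)$ and $R:=(\sum_{k\geq1}r_k^2)^{1/2}$, which is
finite by (H2). Since $|b_k|\leq r_k$, it follows from \eqref{eq:fn} that $u_n$
and $c_n$ take values in $[0,\chi R^2/2]$. Hence
\[
|\log f_n|\leq\chi R^2/2 .
\]
If $x,y\in X_+$ agree in their first $m$ coordinates, then
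$|b_k(x)-b_k(y)|\leq2r_{k+m}$. The vectors $(b_k(x))_{k\leq n}$ and
$(b_k(y))_{k\leq n}$ lie in the Euclidean ball of radius $R$ about the origin. On
this ball $p_{\{1,\dots,n\}}$ is $\chi R$-Lipschitz, by \eqref{eq:gauss}. Therefore
\[
|\log f_n(x)-\log f_n(y)|=|u_n(x)-u_n(y)|
\leq2\chi R\Big(\sum_{k>m}r_k^2\Big)^{1/2},
\]
which tends to $0$ as $m\to\infty$, uniformly in $n$.

So the functions $f_n$, and with them the averages $\bar f_N$, are uniformly
bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence of
$(\bar f_N)$ converges uniformly to a continuous function
$f\geq e^{-\chi R^2/2}$. The right-hand side of \eqref{eq:cesaro} tends to $0$
uniformly, so $Pf=f$ at every point of $X_+$.\qed

\begin{remark}
As in \cite{EFMV,JOP,M}, the eigenfunction $f$ is the density of $\mu|_{X_+}$
with respect to $\nu$. Indeed, by \eqref{eq:shift}, $f_n\nu$ is the marginal on
$\Z_+$ of the Gibbs measure on $V=\{-n,-n+1,\dots\}$. The last bound in
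\eqref{eq:boundary} does not depend on $V$, so $\int Ff_n\,d\nu\to\mu(F)$ for
every local $F$ on $X_+$. Hence $f\nu=\mu|_{X_+}$. In particular, under (H1) the
measures $\mu|_{X_+}$ and $\nu$ are equivalent for all $\beta<\beta_c(\Phi)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez,
\textit{The phase transition in a general class of Ising-type models is sharp},
J. Stat. Phys. \textbf{47} (1987), 343--374.

\bibitem{BD} R. Bauerschmidt and B. Dagallier,
\textit{Log-Sobolev inequality for near critical Ising models},
Comm. Pure Appl. Math. \textbf{77} (2024), 2568--2576.

\bibitem{CGT} J.-R. Chazottes, S. Gallo and D. Y. Takahashi,
\textit{Finitary coding and Gaussian concentration for random fields},
arXiv:2602.14618.

\bibitem{CL} L. Cioletti and A. O. Lopes,
\textit{Correlation inequalities and monotonicity properties of the Ruelle
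operator}, arXiv:1703.06126.

\bibitem{CLS} L. Cioletti, A. O. Lopes and M. Stadlbauer,
\textit{Ruelle operator for continuous potentials and DLR-Gibbs measures},
Discrete Contin. Dyn. Syst. \textbf{40} (2020), 4625--4652.

\bibitem{DSS} J. Ding, J. Song and R. Sun,
\textit{A new correlation inequality for Ising models with external fields},
Probab. Theory Related Fields \textbf{186} (2023), 477--492.

\bibitem{DCT} H. Duminil-Copin and V. Tassion,
\textit{A new proof of the sharpness of the phase transition for Bernoulli
percolation and the Ising model}, Comm. Math. Phys. \textbf{343} (2016),
725--745; correction, \textbf{359} (2018), 821--822.

\bibitem{Dyson} F. J. Dyson,
\textit{Existence of a phase-transition in a one-dimensional Ising ferromagnet},
Comm. Math. Phys. \textbf{12} (1969), 91--107.

\bibitem{EFMV} A. C. D. van Enter, R. Fern\'andez, M. Makhmudov and
E. Verbitskiy, \textit{On an extension of a theorem by Ruelle to long-range
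potentials}, arXiv:2404.07326.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre,
\textit{Correlation inequalities on some partially ordered sets},
Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{FV} S. Friedli and Y. Velenik,
\textit{Statistical Mechanics of Lattice Systems},
Cambridge University Press, 2017.

\bibitem{FS} J. Fr\"ohlich and T. Spencer,
\textit{The phase transition in the one-dimensional Ising model with $1/r^2$
interaction energy}, Comm. Math. Phys. \textbf{84} (1982), 87--101.

\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman,
\textit{Concavity of magnetization of an Ising ferromagnet in a positive external
field}, J. Math. Phys. \textbf{11} (1970), 790--795.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott,
\textit{Continuous eigenfunctions of the transfer operator for Dyson models},
arXiv:2304.04202.

\bibitem{L72} J. L. Lebowitz,
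\textit{Bounds on the correlations and analyticity properties of ferromagnetic
Ising spin systems}, Comm. Math. Phys. \textbf{28} (1972), 313--321.

\bibitem{LML} J. L. Lebowitz and A. Martin-L\"of,
\textit{On the uniqueness of the equilibrium state for Ising spin systems},
Comm. Math. Phys. \textbf{25} (1972), 276--282.

\bibitem{M} M. Makhmudov,
\textit{Concentration inequalities and transfer operators for supercritical Dyson
models}, arXiv:2508.01703.

\bibitem{N75} C. M. Newman,
\textit{Inequalities for Ising models and field theories which obey the Lee--Yang
theorem}, Comm. Math. Phys. \textbf{41} (1975), 1--9.

\bibitem{N80} C. M. Newman,
\textit{Normal fluctuations and the FKG inequalities},
Comm. Math. Phys. \textbf{74} (1980), 119--128.

\bibitem{Walters} P. Walters,
\textit{Convergence of the Ruelle operator for a function satisfying Bowen's
condition}, Trans. Amer. Math. Soc. \textbf{353} (2001), 327--347.

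\end{thebibliography}

\end{document}
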